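\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}

\begin{document}

\title[Summable orbits of non-convolution operators]{Summable orbits of some non-convolution\\ operators on $H(\C^N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Muro, Pinasco and Savransky on the hypercyclicity of the operators $f\mapsto (D^\alpha f)\circ\phi$ on $H(\C^N)$, where $\phi$ is a diagonal affine automorphism. All the positive cases follow from one formula for two-sided orbits. The proof also shows that these operators are strongly mixing in the Gaussian sense whenever they are hypercyclic, which those authors left open.
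\end{abstract}

\maketitle

\section*{Introduction}

A continuous linear operator $T$ on a separable Fr\'echet space $X$ is {\it hypercyclic} if $\{x,Tx,T^2x,\dots\}$ is dense in $X$ for some vector $x$. It is {\it mixing} if, given non-empty open sets $U$ and $V$, the set $T^nU$ meets $V$ for all large $n$. Mixing operators are hypercyclic. One may ask for still more, namely that $T$ be strongly mixing with respect to an invariant Gaussian measure of full support.

The subject began with translations \cite{Bir29} and differentiation \cite{Mac52} on the space $H(\C)$ of entire functions. Godefroy and Shapiro \cite{GodSha91} showed that both are instances of a general fact: on $H(\C^N)$, every convolution operator other than a scalar is hypercyclic. Looking for examples outside this class, Aron and Markose \cite{AroMar04} considered $f\mapsto f'(\lambda z+b)$, which is hypercyclic when $|\lambda|\ge1$ (see also \cite{FerHal05}, and \cite{BGLR22} for a wider family in one variable).

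Muro, Pinasco and Savransky \cite{MPS17} studied the analogous operators in several variables,
$$
Tf(z)=(D^\alpha f)(\phi(z)),\qquad \phi(z)=(\lambda_1z_1+b_1,\dots,\lambda_Nz_N+b_N),
$$
with $\alpha\neq0$ and all $\lambda_i\ne0$. Their main theorem says that $T$ is strongly mixing in the Gaussian sense if $|\lambda^\alpha|\ge1$, that it is mixing if some coordinate of $\phi$ is a non-trivial translation, and that it is not hypercyclic otherwise. They prove the first assertion in two cases, according to which variables are differentiated. This uses density results for exponentials, a criterion of Murillo-Arcila and Peris \cite{MurPer13}, and the theorem of Bayart and Matheron \cite{BayMat16} on unimodular eigenvectors. They obtain the second assertion from iterated Cauchy estimates and a Runge theorem in $\C^N$. They later turned to functions on Banach spaces in \cite{MPS18}, a paper we have not been able to consult.

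The proof below uses no exponential eigenvectors, no spectral theory and no Runge approximation. We write down two-sided orbits of $T$ and check that they are summable. If $\phi$ has a fixed point, monomials suffice. If it has none, we multiply the monomials by $e^{-w^4}$, where $w$ is a translated variable. This contributes a factor $e^{-|n|^3}$ to the $n$-th term of the orbit, while everything else is at most $e^{O(n^2)}$, whatever $\lambda$ and $\alpha$ may be.

The same argument gives more than the original statement. When $\phi$ has no fixed point and $|\lambda^\alpha|<1$, it is left open in \cite{MPS17} whether $T$ is strongly mixing in the Gaussian sense, or even frequently hypercyclic. The latter is proved there when all $|\lambda_i|\le1$. We obtain both properties with no restriction, and we know of no earlier proof of this.

Several ingredients are borrowed. The passage from summable orbits to measures is known; see the references in Section 1, where we include a proof. The formula for $T^n$, the use of primitives of monomials and the argument for non-hypercyclicity are taken from \cite{MPS17}. Damping polynomials by a Gaussian factor is a known way to treat translations without Runge's theorem \cite[Chapter 3]{GroPer11}. What we add is a damped family that can also be differentiated and integrated indefinitely (Section 2), and the resulting proof in Section 3, whose only case distinction is whether $\phi$ has a fixed point.

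\section{Preliminaries}

In this section $X$ is a complex separable Fr\'echet space and $T$ is a continuous linear operator on $X$.

\begin{definition}
A Borel probability measure on $X$ is {\it Gaussian} if it is the law of an almost surely convergent series $\sum g_jv_j$, with $v_j\in X$ and independent standard complex Gaussian variables $g_j$. The operator $T$ is {\it strongly mixing in the Gaussian sense} if it preserves a Gaussian measure $\mu$ of full support such that
$$
\mu(A\cap T^{-m}B)\longrightarrow\mu(A)\mu(B)\qquad(m\to\infty)
$$
for all Borel sets $A$ and $B$.
\end{definition}

Such an operator is mixing, because the limit is positive when $A$ and $B$ are non-empty open sets.

\begin{definition}
A {\it two-sided orbit through $x$} is a sequence $(x_n)_{n\in\Z}$ in $X$ with $x_0=x$ and $Tx_n=x_{n+1}$ for all $n$. It is {\it summable} if $\sum_{n\in\Z}p(x_n)<\infty$ for every continuous seminorm $p$.
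\end{definition}

The next statement is an easy, absolutely summable version of a result of Bayart and Matheron \cite[Proposition 8.1]{BayMat16}. The idea of realizing $T$ as a factor of a Bernoulli shift appears in \cite{MurPer13}, and random series along orbits are studied in \cite{Agn22}.

\begin{proposition}\label{criterion}
Suppose that $y_1,y_2,\dots$ span a dense subspace of $X$ and that there is a summable two-sided orbit through each $y_k$. Then $T$ is strongly mixing in the Gaussian sense.
\end{proposition}

\begin{proof}
Let $p_1\le p_2\le\cdots$ be seminorms defining the topology, and let $(x_{k,n})_{n\in\Z}$ be the orbit through $y_k$. After multiplying each orbit by a positive constant, we have $\sum_np_k(x_{k,n})\le2^{-k}$. Hence $\sum_{k,n}p_j(x_{k,n})<\infty$ for every $j$. Give $\C^{\N\times\Z}$ the product $\P$ of standard complex Gaussian measures, and put
$$
\xi(g)=\sum_{k,n}g_{k,n}x_{k,n}.
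$$
Since $\mathbb E|g_{k,n}|\le1$, this series almost surely converges absolutely in every $p_j$. Its law $\mu$ is Gaussian.

The Bernoulli shift $(\sigma g)_{k,n}=g_{k,n-1}$ preserves $\P$ and is strongly mixing. Indeed, $\P(E\cap\sigma^{-m}F)=\P(E)\P(F)$ for large $m$ when $E$ and $F$ depend on finitely many coordinates, and such events approximate all others. As $T\circ\xi=\xi\circ\sigma$ almost surely, $\mu$ is invariant and strongly mixing for $T$.

Finally, every non-empty open set contains a set $\{x:p_j(x-y)<2\varepsilon\}$, where $y$ is a linear combination of the $x_{k,n}$ with $(k,n)$ in a finite set $I$. Enlarge $I$ so that $\sum_{(k,n)\notin I}p_j(x_{k,n})<\varepsilon$, and let $\xi_I$ be the part of the series indexed by $I$. The event $p_j(\xi_I-y)<\varepsilon$ has positive probability, being a non-empty open condition on finitely many Gaussian variables. So does the event $p_j(\xi-\xi_I)<\varepsilon$, because $\mathbb E\,p_j(\xi-\xi_I)<\varepsilon$. These two events are independent, so $\mu$ has full support.
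\end{proof}

\section{Derivatives and primitives on $H(\C)$}

We need one fact in one variable. It will be applied to a coordinate in which $\phi$ is a translation.

\begin{lemma}\label{damped}
For each $k\in\N_0$ there are entire functions $u_m$, $m\in\Z$, with $u_0(w)=w^ke^{-w^4}$ and $u_m'=u_{m+1}$, such that for any fixed $s\in\N_0$ and $R>0$,
$$
\sup_{|w|\le R}|u_{ns}(w+n)|\le e^{-|n|^3+O(n^2)}\qquad(n\in\Z,\ |n|\to\infty).
$$
\end{lemma}

\begin{proof}
Since $\operatorname{Re}(x+iy)^4\ge x^4-6x^2y^2$, for every $R>0$ there is a constant $C$ with
\begin{equation}\label{strip}
|u_0(x+iy)|\le Ce^{-|x|^3}\qquad(x\in\mathbb R,\ |y|\le R+1).
\end{equation}
For $m\ge1$ set
$$
u_m=u_0^{(m)},\qquad u_{-m}(w)=\int_0^\infty\frac{t^{m-1}}{(m-1)!}\,u_0(w-t)\,dt.
$$
By \eqref{strip} the integrals converge locally uniformly, so they define entire functions. Differentiating under the integral sign and integrating by parts gives $u_{-m}'=u_{-m+1}$.

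Let $|w|\le R$ and $n\ge R+1$. Cauchy's estimate on the circle of radius $1$ about $w+n$ gives
$$
|u_m(w+n)|\le C\,m!\,e^{-(n-R-1)^3}\qquad(m\ge0).
$$
In the other direction, $|u_0(w-n-t)|\le Ce^{-(n-R)^3-t^3}$ for $t\ge0$, and $t^{m-1}/(m-1)!\le e^t$. Therefore
$$
|u_{-m}(w-n)|\le C'e^{-(n-R)^3}\qquad(m\ge0),
$$
where $C'=C\max\{1,\int_0^\infty e^{t-t^3}dt\}$. Take $m=ns$ in both estimates and note that $(ns)!\le e^{O(n^2)}$.
\end{proof}

\section{Non-convolution operators on $H(\C^N)$}

The space $H(\C^N)$ carries the topology of uniform convergence on compact sets. We use the usual multi-index notation; in particular $\lambda^\alpha=\prod_i\lambda_i^{\alpha_i}$. The following is the main theorem of \cite{MPS17} (Theorem 3.4 in the arXiv version), except that part $b)$ there asserts only that $T$ is mixing.

\begin{theorem}\label{main}
Let $\alpha\in\N_0^N$ be non-zero, let $\phi(z)=(\lambda_1z_1+b_1,\dots,\lambda_Nz_N+b_N)$ with all $\lambda_i\ne0$, and define $T$ on $H(\C^N)$ by $Tf=(D^\alpha f)\circ\phi$.

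$a)$ If $|\lambda^\alpha|\ge1$, then $T$ is strongly mixing in the Gaussian sense.

$b)$ If $\lambda_i=1$ and $b_i\ne0$ for some $i$, then $T$ is strongly mixing in the Gaussian sense, and in particular mixing.

$c)$ If neither condition holds, then $T$ is not hypercyclic.
\end{theorem}

Solving $\lambda_ia_i+b_i=a_i$ for each $i$ shows that the condition in $b)$ holds exactly when $\phi$ has no fixed point. We treat the two possibilities in two lemmas, both based on the following observation.

Write $q=\lambda^\alpha$. By the chain rule, $T(f\circ\phi^n)=q^n(D^\alpha f)\circ\phi^{n+1}$ for every $n\in\Z$. Consequently, if $(f_n)_{n\in\Z}$ are entire functions with $D^\alpha f_n=f_{n+1}$, then
\begin{equation}\label{orbit}
x_n=q^{n(n-1)/2}\,f_n\circ\phi^n\qquad(n\in\Z)
\end{equation}
is a two-sided orbit of $T$ through $f_0$. The same identity gives, for every $f\in H(\C^N)$,
\begin{equation}\label{powers}
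T^nf=q^{n(n-1)/2}\,(D^{n\alpha}f)\circ\phi^n\qquad(n\ge0).
\end{equation}

For an integer vector $\gamma$, let $M_\gamma(z)=z^\gamma/\gamma!$ if all entries of $\gamma$ are non-negative, and $M_\gamma=0$ otherwise. Then $D^\alpha M_\gamma=M_{\gamma-\alpha}$ for every $\gamma\in\Z^N$.

\begin{lemma}\label{fixed}
If $\phi$ has a fixed point $a$ and $|q|\ge1$, then $T$ is strongly mixing in the Gaussian sense.
\end{lemma}

\begin{proof}
For $\beta\in\N_0^N$, apply \eqref{orbit} to $f_n(z)=M_{\beta-n\alpha}(z-a)$. Since $\alpha\ne0$, we have $x_n=0$ for large positive $n$. The $i$-th coordinate of $\phi^{-n}(z)-a$ is $\lambda_i^{-n}(z_i-a_i)$, so for $n\ge0$,
$$
x_{-n}(z)=q^{-n(n-1)/2}\,(\lambda^{\beta})^{-n}\,\frac{(z-a)^{\beta+n\alpha}}{(\beta+n\alpha)!}.
$$
Now $|q|\ge1$ and $(\beta+n\alpha)!\ge n!$. Thus on each compact set $|x_{-n}|\le C^{n+1}/n!$ for some constant $C$, and the orbit is summable. The functions $f_0(z)=(z-a)^\beta/\beta!$ span the polynomials, so Proposition \ref{criterion} applies.
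\end{proof}

\begin{lemma}\label{free}
If $\phi$ has no fixed point, then $T$ is strongly mixing in the Gaussian sense.
\end{lemma}

\begin{proof}
Number the variables so that $\lambda_1=1$ and $b_1\ne0$. Write $z=(z_1,z')$, $\alpha=(\alpha_1,\alpha')$ and $\phi(z)=(z_1+b_1,\psi(z'))$. Given $k\in\N_0$ and $\beta\in\N_0^{N-1}$, take the functions $u_m$ of Lemma \ref{damped} and set
$$
f_n(z)=b_1^{-n\alpha_1}\,M_{\beta-n\alpha'}(z')\,u_{n\alpha_1}(z_1/b_1)\qquad(n\in\Z).
$$
(If $N=1$, omit the middle factor.) Then $D^\alpha f_n=f_{n+1}$, and \eqref{orbit} becomes
$$
x_n(z)=\Big[q^{n(n-1)/2}\,b_1^{-n\alpha_1}\,M_{\beta-n\alpha'}(\psi^n(z'))\Big]\;u_{n\alpha_1}(z_1/b_1+n).
$$
Let $z$ range over a compact set and let $|n|\to\infty$. Since $\psi$ and $\psi^{-1}$ are affine, $\|\psi^n(z')\|\le e^{O(|n|)}$. Also, $M_{\beta-n\alpha'}$ is either zero or a monomial of degree $O(|n|)$ with coefficient at most $1$. Hence the bracket has modulus at most $e^{O(n^2)}$. By Lemma \ref{damped},
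$$
|x_n(z)|\le e^{-|n|^3+O(n^2)}
$$
uniformly on the compact set, so the orbit is summable.

As $k$ and $\beta$ vary, the functions $f_0$ span the space of all $P(z)e^{-(z_1/b_1)^4}$ with $P$ a polynomial. This space is dense, because multiplication by a zero-free entire function is a homeomorphism of $H(\C^N)$. Proposition \ref{criterion} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part $b)$ is Lemma \ref{free}. Part $a)$ follows from Lemma \ref{fixed} if $\phi$ has a fixed point, and from Lemma \ref{free} if it does not.

In case $c)$, $\phi$ has a fixed point $a$ and $|q|<1$. Let $\Delta$ be the closed unit polydisc centered at $a$. For any $f\in H(\C^N)$, formula \eqref{powers} and Cauchy's estimate give
$$
|T^nf(a)|\le|q|^{n(n-1)/2}\,(n\alpha)!\,\sup_\Delta|f|\longrightarrow0,
$$
since $(n\alpha)!\le e^{O(n\log n)}$. Evaluation at $a$ is continuous and onto $\C$, so the orbit of $f$ is not dense.
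\end{proof}

\begin{remark}
In cases $a)$ and $b)$, apply the pointwise ergodic theorem to a countable base of open sets. It shows that the orbit of $\mu$-almost every function visits each non-empty open set with positive lower density, that is, $T$ is frequently hypercyclic. This settles the question left open in \cite{MPS17}. An example not covered by the results there is
$$
Tf(z_1,z_2,z_3)=\frac{\partial f}{\partial z_2}\Big(z_1+1,\frac{z_2}{2},2z_3\Big).
$$
\end{remark}

\end{document}
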